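# A short proof of the Butler–Paolella theorem on saddlepoint approximations for ratios of quadratic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butler and Paolella found the limiting relative errors, at the edge of the support, of the saddlepoint tail and density approximations for a ratio of noncentral Gaussian quadratic forms. We prove their theorem in full by one linear change of variables. In the new variables, the tail probability and its Chernoff bound are each a smooth positive function times the same power of a small parameter. Dividing the two gives the tail limit, and dividing their derivatives gives the density limit. In particular, the two limits are always equal.

## 1. Setting and results

Write $A[x]=x'Ax$. Let $A,B$ be symmetric $n\times n$ matrices with $B\ge0$ and $B\ne0$, and let $\epsilon\sim N(\mu,I_n)$. Assume that
$$R=A[\epsilon]/B[\epsilon]$$
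is nondegenerate. Let $\ell<\rho\le\infty$ be the endpoints of its support, $P(r)=\Pr(R>r)$ its tail, and $f$ its density.

For $\ell<r<\rho$, the variable $X_r=(A-rB)[\epsilon]$ takes both signs, so $A-rB$ is indefinite. Put $M_r(s)=\mathbb Ee^{sX_r}$. The function $K_r=\log M_r$ is strictly convex and tends to infinity at both ends of its domain. It therefore has a unique stationary point $\hat s$. Set
$$\hat M(r)=M_r(\hat s),\qquad \hat w=\operatorname{sgn}(\hat s)\sqrt{-2K_r(\hat s)},\qquad \hat u=\hat s\sqrt{K_r''(\hat s)}.$$
The Lugannani–Rice tail approximation [8] and the saddlepoint density are
$$\hat P(r)=1-\Phi(\hat w)+\phi(\hat w)\Big(\frac1{\hat u}-\frac1{\hat w}\Big),\qquad
\hat f(r)=\frac{\mathbb E\big(B[\epsilon]\,e^{\hat sX_r}\big)}{\sqrt{2\pi K_r''(\hat s)}}.\tag{1}$$
At $\hat s=0$, $\hat P$ is given its limiting value.

Tilting by $e^{\hat sX_r}$ turns the law of $\epsilon$ into $N(\Sigma\mu,\Sigma)$, where $\Sigma=(I-2\hat s(A-rB))^{-1}$. The numerator of $\hat f$ is therefore $(\operatorname{tr}\Sigma B+B[\Sigma\mu])\hat M(r)$, as in [4, (13)–(14)].

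Let $\lambda_1(r)\ge\dots\ge\lambda_n(r)$ be the eigenvalues of $A-rB$, with orthonormal eigenvectors $p_i(r)$. (This reverses the numbering in [4].) Our only further hypothesis is the one defining the class $\mathcal C_{\mathcal R}$ of [4]:
$$\lambda_1(r)\to0\quad\text{as }r\uparrow\rho.\tag{2}$$

Let $m$ be the number of eigenvalues that tend to $0$, and let $k=n-m$. For $i\le m$ put
$$\omega_i=\lim_{r\uparrow\rho}\lambda_i(r)/\lambda_1(r),\qquad p_i=\lim p_i(r),\qquad \nu_i=p_i'\mu .$$
The eigenvector limits are taken along any sequence $r\uparrow\rho$ on which they exist. Such sequences exist by compactness. Section 2 shows that the $\omega_i\in[0,1]$ exist and that $k\ge1$.

With independent noncentral chi-squares, define
$$Z=\sum_{i\le m}\omega_i\chi^2(1,\nu_i^2),\qquad \kappa(t)=\log\mathbb Ee^{tZ}-\frac k2\log t\quad(0<t<\tfrac12).$$
Since $\omega_1=1$ and $k\ge1$, the strictly convex function $\kappa$ tends to infinity at both ends. Let $t_0$ be its minimizer and let $u_0=t_0\sqrt{\kappa''(t_0)}$. Explicitly, with $e_i=(1-2t_0\omega_i)^{-1}$,
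$$\frac k{2t_0}=\sum_{i\le m}\omega_i(e_i+\nu_i^2e_i^2),\qquad
u_0^2=\frac k2+2t_0^2\sum_{i\le m}\omega_i^2(e_i^2+2\nu_i^2e_i^3).\tag{3}$$
These are the constants of [4, (26)–(27)].

**Theorem.** *Under (2),*
$$\lim_{r\uparrow\rho}\frac{P(r)}{\hat P(r)}=\lim_{r\uparrow\rho}\frac{f(r)}{\hat f(r)}
=L:=\frac{\sqrt{2\pi}\,u_0\;\mathbb E\big[(t_0Z)^{k/2}\big]}{\Gamma(k/2+1)\;\mathbb Ee^{t_0Z}}\in(0,\infty).$$

Sections 2 and 3 contain the whole proof. Section 4 checks that $L$ equals each of the expressions in [4, Theorems 9, 14 and 15]. Section 5 deduces that the relative errors are uniformly bounded.

### Previous work

Saddlepoint approximations for such ratios go back to Daniels [5]. Jensen [6], [7, §9.4] found the limiting error for the least-squares estimator in a mean-zero AR(1) model. The general result is Theorem 14 of Butler and Paolella [4]. Related later work includes the inversion formulae of Broda and Kan [2] and the survey [1]. I know of no other proof of the general theorem.

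The route in [4] has four stages:

1. a classification of the support (Lemmas 3–5);
2. perturbation theory for the vanishing eigenvalues and their eigenvectors (Lemmas 7, 10 and 11, and a theorem of Lancaster);
3. asymptotics of the saddlepoint (Lemmas 8 and 13);
4. limit computations extending Jensen's, which give different expressions for the tail and for the density.

The authors describe the proofs as "long and technical" and defer them to a report [3]. I have not been able to consult that report, so the comparison here rests on the account in [4].

### What is new

The proof below replaces these stages with one lemma of linear algebra and one substitution in a Gaussian integral. It uses no result of [3] or [4], no Fourier inversion and no analytic perturbation theory. Its analytic tools are differentiation under the integral sign, the implicit function theorem and Mills' inequality. All multiplicities are treated together, and the density limit comes from differentiating the formulas that give the tail limit.

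The proof also gives two further facts.

* The tail and density limits always coincide. In [4] this is stated only for $m=1$ and for the noncentral beta distribution.
* When $\rho=\infty$, the $\omega_i$ are the normalized eigenvalues of an explicit matrix, given in (6) below. In [4] they are determined case by case.

## 2. The change of variables

We may assume that $\ker A\cap\ker B=\{0\}$. Indeed, the component of $\epsilon$ in this common kernel enters neither $R$ nor (1). The common kernel contributes only eigenvalues that are identically zero. These have $\omega_i=0$, so removing them changes neither $k$ nor $Z$.

Parametrize the approach to the endpoint by $h\downarrow0$, where
$$r=\rho-h^2\quad\text{if }\rho<\infty,\qquad\qquad r=h^{-2}\quad\text{if }\rho=\infty .$$

**Lemma.** *The limits $\omega_i$ exist and are positive, and $k\ge1$. For $\xi=(y,z)\in\mathbb R^m\times\mathbb R^k$ put*
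$$q(\xi)=\sum_{i\le m}\omega_iy_i^2-|z|^2 .$$
*There are a constant $\gamma>0$, an integer $a\ge1$, and matrices $T_h$ and numbers $d(h)>0$, both smooth in a neighbourhood of $h=0$, such that for small $h>0$*
$$(A-rB)[T_h\xi]=\gamma h^2q(\xi),\qquad |\det T_h|=h^ad(h),\qquad T_0\xi=\sum_{i\le m}y_ip_i.\tag{4}$$

**Proof.** *Step 1: rescale.* We construct a subspace $N$ and matrices $S_h$, polynomial in $h$, with the following properties. The matrix $S_0$ is the orthogonal projection onto $N$, and $\det S_h=h^a$ with $a\ge\dim N^\perp$. Moreover,
$$Q_h:=h^{-2}S_h'(A-rB)S_h\ \text{ is polynomial in }h,\qquad Q_0=G\oplus(-C),\tag{5}$$
where $G$ is positive definite on $N$ and $C$ is positive definite on $N^\perp$.

Suppose $\rho<\infty$. Since $R\le\rho$ almost surely, $C=\rho B-A$ is positive semidefinite. Take $N=\ker C$, and set $S_h(y+z)=y+hz$ for $y\in N$ and $z\in N^\perp$. Then
$$Q_h[y+z]=B[y+hz]-C[z].$$
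So (5) holds with $G[y]=B[y]$. This form is positive definite on $N$, because $By=Cy=0$ implies $Ay=0$ and hence $y=0$.

Suppose $\rho=\infty$. For $x\in\ker B$ we have $A[x]\le\lambda_1(r)|x|^2\to0$, so the form $A$ is negative semidefinite on $\ker B$. Split $\ker B=N\oplus V$ orthogonally, where $N$ is the null space of this restricted form. Then $A$ is negative definite on $V$, and $AN\subseteq W:=(\ker B)^\perp$.

Let $B^+$ be the Moore–Penrose inverse of $B$. For $y\in N$, $v\in V$ and $w\in W$, set
$$S_h(y+v+w)=y+hv+h^2\tilde w,\qquad \tilde w=w+B^+Ay .$$
This map is block triangular, with determinant $h^{\dim V+2\dim W}$. Expanding gives
$$Q_h[y+v+w]=A[v]+2y'A\tilde w-B[\tilde w]+2h\,v'A\tilde w+h^2A[\tilde w].$$
Since $2y'A\tilde w-B[\tilde w]=B^+[Ay]-B[w]$, property (5) holds with
$$G[y]=y'AB^+Ay,\qquad C[v+w]=B[w]-A[v].\tag{6}$$
Here $G$ is positive definite on $N$, because $Ay\in W$, and $Ay=0$ forces $y=0$.

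*Step 2: identify the parameters.* The matrix $Q_0$ is invertible, so for small $h>0$ the matrices $Q_0$, $Q_h$ and $A-rB$ have the same signature. As $A-rB$ is indefinite, $0<\dim N<n$. Its negative eigenvalues do not tend to $0$, because $B\ge0$ makes every eigenvalue nonincreasing in $r$. For its $\dim N$ positive eigenvalues, use
$$h^2(A-rB)^{-1}=S_hQ_h^{-1}S_h'\longrightarrow G^{-1}\oplus0 .\tag{7}$$
By continuity of eigenvalues, $\lambda_i/h^2\to\gamma_i$ for $i\le\dim N$, where $\gamma_1\ge\gamma_2\ge\cdots$ are the eigenvalues of $G$. Hence $m=\dim N$ and $\omega_i=\gamma_i/\gamma$, with $\gamma=\gamma_1$. Applying (7) to $p_i(r)$ and passing to the limit shows that $p_1,\dots,p_m$ is an orthonormal basis of $N$ with $Gp_i=\gamma_ip_i$.

Choose a basis $c_1,\dots,c_k$ of $N^\perp$ with $c_i'Cc_j=\gamma\delta_{ij}$, and put $U\xi=\sum y_ip_i+\sum z_jc_j$. Then $Q_0[U\xi]=\gamma q(\xi)$.

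*Step 3: remove the dependence on $h$.* We use the square-root device from the standard proof of the Morse lemma (see [9]). The matrix $F=Q_0^{-1}Q_h$ is close to $I$. The binomial series therefore defines $\Theta_h=F^{-1/2}$, which is smooth in $h$ with $\Theta_0=I$. From $F'Q_0=Q_0F$ we get $\Theta_h'Q_0=Q_0\Theta_h$, and so
$$\Theta_h'Q_h\Theta_h=Q_0\Theta_hF\Theta_h=Q_0 .$$
Thus $T_h=S_h\Theta_hU$ satisfies (4). ∎

## 3. Proof of the theorem

Let $\phi_j$ be the standard normal density on $\mathbb R^j$, and put $\psi_h(\xi)=d(h)\phi_n(T_h\xi-\mu)$. The substitution $\epsilon=T_h\xi$ gives the exact formulas
$$P(r)=h^a\alpha(h),\qquad M_r\Big(\frac t{\gamma h^2}\Big)=h^a\beta(h,t),\tag{8}$$
where
$$\alpha(h)=\int_{q>0}\psi_h\,d\xi,\qquad \beta(h,t)=\int e^{tq}\psi_h\,d\xi .$$

**Smoothness.** At $(h,t)=(0,t_0)$, the quadratic form $tq(\xi)-\frac12|T_h\xi|^2$ equals
$$-\sum_{i\le m}(\tfrac12-t_0\omega_i)y_i^2-t_0|z|^2 .$$
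This is negative definite, so the form is at most $-c|\xi|^2$, for some $c>0$, throughout a neighbourhood of $(0,t_0)$. On that neighbourhood, each $(h,t)$-derivative of $e^{tq}\psi_h$ is bounded by a fixed polynomial in $|\xi|$ times $e^{-c|\xi|^2+c'|\xi|}$. Hence $\beta$ is smooth near $(0,t_0)$. Since $1_{\{q>0\}}\le e^{t_0q}$, the same bounds show that $\alpha$ is smooth near $0$.

**Values at $h=0$.** By (4), $\psi_0(y,z)=b\,\phi_m(y-\nu)$ for a constant $b>0$. This does not depend on $z$. The $z$-integrals are therefore the volume of a ball and a Gaussian integral, and we obtain
$$\alpha(0)=\frac{b\,\pi^{k/2}}{\Gamma(k/2+1)}\,\mathbb EZ^{k/2},\qquad
\beta(0,t)=b\Big(\frac\pi t\Big)^{k/2}\mathbb Ee^{tZ}=b\,\pi^{k/2}e^{\kappa(t)}.\tag{9}$$

**The saddlepoint.** We have $\kappa'(t_0)=0<\kappa''(t_0)$. By the implicit function theorem, the equation $\partial_t\log\beta(h,t)=0$ has a smooth solution $t(h)$ with $t(0)=t_0$. By (8) and the uniqueness of the saddlepoint, $\hat s=t(h)/(\gamma h^2)$. Writing $\hat\beta(h)=\beta(h,t(h))$, which is smooth, we get
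$$\hat M(r)=h^a\hat\beta(h),\qquad \hat u=t(h)\sqrt{(\partial_t^2\log\beta)(h,t(h))}\longrightarrow u_0 .\tag{10}$$
By (9), $L=\sqrt{2\pi}\,u_0\,\alpha(0)/\hat\beta(0)$.

**The tail.** Since $\hat s>0$ and $\hat M(r)\to0$, we have $\hat w\to+\infty$. Mills' inequality $0<1-\Phi(\hat w)<\phi(\hat w)/\hat w$ gives $\hat P=\phi(\hat w)\{1/\hat u+O(1/\hat w)\}$. Also $\phi(\hat w)=\hat M/\sqrt{2\pi}$. Therefore
$$\frac{P(r)}{\hat P(r)}=\frac{\sqrt{2\pi}}{1/\hat u+O(1/\hat w)}\cdot\frac{\alpha(h)}{\hat\beta(h)}\longrightarrow L .$$

**The density.** Since $\hat s$ is a stationary point of $M_r$, the chain rule gives
$$\frac{d\hat M}{dr}=\partial_rM_r(s)\big|_{s=\hat s}=-\hat s\,\mathbb E\big(B[\epsilon]e^{\hat sX_r}\big)=-\sqrt{2\pi}\,\hat u\,\hat f(r).$$
(This is the analogue of the familiar identity $\hat f\,dr=\phi(\hat w)(\hat w/\hat u)\,d\hat w$ for ordinary saddlepoint densities.) On the other hand, $dP/dr=-f$. Differentiate (8) and (10) and divide. The factor $h^{a-1}\,dh/dr$ cancels, leaving
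$$\frac{f(r)}{\hat f(r)}=\sqrt{2\pi}\,\hat u\,\frac{a\alpha(h)+h\alpha'(h)}{a\hat\beta(h)+h\hat\beta'(h)}\longrightarrow L .\qquad∎$$

## 4. Agreement with the formulas of Butler and Paolella

Following [4], let $D_0\{\cdot\}$ denote the density at zero, and put
$$\eta_{1i}=\frac{t_0\omega_ie_i}{u_0},\qquad \eta_{2i}=\frac{\nu_i^2e_i}2,\qquad Y=\sum_{i\le m}\eta_{1i}\chi^2(1,2\eta_{2i}).$$
Our $e_i$ is their $\eta_{3i}$. All chi-squares below are independent. The density of $\chi_j^2/2$ is $g_j(x)=x^{j/2-1}e^{-x}/\Gamma(j/2)$. So for any independent positive variable $Y^*$, the convolution formula gives
$$D_0\Big\{Y^*-\frac{\chi_j^2}{2u_0}\Big\}=u_0\,\mathbb E\,g_j(u_0Y^*).\tag{11}$$

### The tail formula of Theorem 14

Write $Z=\sum\omega_iy_i^2$ with independent $y_i\sim N(\nu_i,1)$. Tilting by $e^{t_0Z}$ turns the law of $y_i$ into $N(\nu_ie_i,e_i)$, and hence turns the law of $t_0Z$ into that of $u_0Y$. By (11),
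$$\sqrt{2\pi}\,D_0\Big\{Y-\frac{\chi^2_{k+2}}{2u_0}\Big\}
=\sqrt{2\pi}\,u_0\,\frac{\mathbb E\big[e^{t_0Z}g_{k+2}(t_0Z)\big]}{\mathbb Ee^{t_0Z}}=L.\tag{12}$$
The left side is [4, (28)].

### The density formula of Theorem 14

Formula [4, (29)] is
$$\frac{\sqrt{2\pi}}{W_J}\bigg[\sum_iH_{ii}e_i\,D_0\Big\{Y+\eta_{1i}\chi_2^2-\frac{\chi_k^2}{2u_0}\Big\}
+\sum_{i,j}H_{ij}\nu_i\nu_je_ie_j\,D_0\Big\{Y+\eta_{1i}\chi_2^2+\eta_{1j}\chi_2^2-\frac{\chi_k^2}{2u_0}\Big\}\bigg].\tag{13}$$
Here $i,j\le m$ and $H_{ij}=\lim p_i(r)'Bp_j(r)$. The constant $W_J$ is the sum of the coefficients of the $D_0$ terms, and terms with coefficient zero are omitted.

If $\rho<\infty$, then $G$ is the restriction of the form $B$ to $N$, so $H_{ij}=\gamma\omega_i\delta_{ij}$.

If $\rho=\infty$, then $p_i\in\ker B$, so $H=0$ and the formula as printed reads $0/0$. It is homogeneous of degree zero in $H$, and one must normalize before taking the limit. We have $rBp_i(r)=(A-\lambda_iI)p_i(r)\to Ap_i$ and $B=BB^+B$. By (6), the normalized limit is
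$$H_{ij}:=\lim r^2\,p_i(r)'Bp_j(r)=p_i'AB^+Ap_j=\gamma\omega_i\delta_{ij}.$$

In both cases, then, (13) equals $\sqrt{2\pi}\,D_0\{Y^*-\chi_k^2/(2u_0)\}$. Here $Y^*$ is the mixture of the variables $Y+\eta_{1i}\chi_2^2$ and $Y+\eta_{1i}\chi_4^2$, with weights proportional to $\eta_{1i}$ and $2\eta_{1i}\eta_{2i}$ respectively. Differentiating the moment generating function of $Y$ gives
$$\mathbb E\,Ye^{sY}=\mathbb Ee^{sY}\sum_i\Big\{\frac{\eta_{1i}}{1-2s\eta_{1i}}+\frac{2\eta_{1i}\eta_{2i}}{(1-2s\eta_{1i})^2}\Big\}.$$
So $Y^*$ has the size-biased law $x\Pr(Y\in dx)/\mathbb EY$. Now $u_0\mathbb EY=k/2$ by (3), and $xg_k(x)=(k/2)g_{k+2}(x)$. Hence
$$\mathbb E\,g_k(u_0Y^*)=\mathbb E\,g_{k+2}(u_0Y).$$
By (11) and (12), expression (13) equals $L$.

### Theorems 9 and 15

Suppose that every $\omega_i$ equals $1$. This holds when $m=1$. It also holds for the noncentral beta distribution, where $A=I_m\oplus0$ and $B=I_n$. Then $Z\sim\chi^2(m,\theta)$ with $\theta=\sum\nu_i^2$. The first equation in (3) becomes a quadratic, whose root in $(0,\frac12)$ is
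$$t_0=\frac12+\frac{\theta-m-\sqrt{(\theta-m)^2+4n\theta}}{4n}.$$
Put $\eta_2=\theta/\{2(1-2t_0)\}$. Then $\mathbb Ee^{t_0Z}=(1-2t_0)^{-m/2}e^{\eta_2-\theta/2}$. Writing $Z$ as a Poisson mixture of central chi-squares gives
$$\mathbb EZ^{k/2}=2^{k/2}e^{-\theta/2}\sum_{j\ge0}\frac{(\theta/2)^j}{j!}\,\frac{\Gamma(n/2+j)}{\Gamma(m/2+j)} .$$
Therefore
$$L=\sqrt{2\pi}\,u_0\,(2t_0)^{k/2}(1-2t_0)^{m/2}e^{-\eta_2}\,
\frac{\Gamma(n/2)}{\Gamma(m/2)\,\Gamma(k/2+1)}\;{}_1F_1\Big(\frac n2;\frac m2;\frac\theta2\Big).$$
This is [4, (30)], and for $m=1$ it is [4, (19)].

As a check, $n=2$, $m=1$ and $\theta=4$ give $t_0\approx0.0746$, $u_0\approx0.8124$ and $L\approx0.8222$. This is the value observed numerically in [4, §5.2].

## 5. Uniformity

**Corollary.** *Under (2), for every $r_0\in(\ell,\rho)$, the relative errors $\hat P/P-1$ and $\hat f/f-1$ are bounded on $[r_0,\rho)$, for a suitable version of the density $f$.*

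**Proof.** The theorem covers a neighbourhood of $\rho$. By compactness, it remains to bound $\hat P/P$ and $\hat f/f$ near each $r\in(\ell,\rho)$.

The saddlepoint is continuous in $r$ by the implicit function theorem. So $\hat f$ is continuous, and so is $\hat P$ wherever $\hat s\ne0$. Near $\hat s=0$, Taylor expansion of $K_r(0)=0$ about $\hat s$ gives $\hat w^2=\hat u^2+O(|\hat s|^3)$, whence $1/\hat u-1/\hat w=O(1)$. Thus both numerators are locally bounded.

The tail $P$ is positive and monotone, so it is locally bounded away from zero. For $f$, diagonalize the indefinite matrix $A-rB$. This shows that the vectors $x$ with $(A-rB)[x]=0$ and $(A-rB)x\ne0$ span $\mathbb R^n$, so one of them has $B[x]>0$. At that point, the function $A[x]/B[x]$ has value $r$ and nonzero gradient $2(A-rB)x/B[x]$. It can therefore be used as one of a system of local coordinates. Integrating the positive Gaussian density over a small box in the other coordinates bounds $f$ away from zero near $r$. ∎

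The left tail is handled by replacing $A$ with $-A$. If both $R$ and $-R$ satisfy (2), the relative errors are bounded on all of $(\ell,\rho)$.
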